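\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\T{\mathbf T}
\newcommand\cS{\mathcal S}
\newcommand\cW{\mathcal W}
\newcommand\cK{\mathcal K}
\newcommand\tK{\widetilde K}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Td{Td}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\Ell{Ell}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\st{st}

\begin{document}
\title[Invertible operators without stabilization]
{On the topology of invertible pseudodifferential operators of order 0 without stabilization}
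\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rochon expressed the homotopy groups of the stabilized group of invertible pseudodifferential operators of order zero on a closed manifold $X$ through the $K$-theory of $S^*X$. We remove the stabilization. For every bundle $E$ and in every degree, the homotopy groups of $G^0(X;E)$ are obtained by topological formulas from the gauge group of $E$ over $S^*X$. The boundary homomorphism, which is stably surjective, vanishes exactly when a certain characteristic class does. Its image is determined by a bordism invariant in every rank, and by rational Chern classes in all but finitely many ranks. We also treat suspended operators, and find the smallest size of an elliptic system of nonzero index on $X$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a closed connected manifold of dimension $n\ge1$, and let $E\to X$ be a complex vector bundle of rank $r\ge 1$. The invertible classical pseudodifferential operators of order zero on $E$ form a group $G^0(X;E)$. Determinants are defined on it \cite{Sc}, and it serves as a structure group in infinite-dimensional Chern--Weil theory \cite{PR,LRST}. Rochon \cite[Th\'eor\`eme 1]{Ro} computed the homotopy groups of the group $G^0(X)$ obtained by letting the rank tend to infinity. They are
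\[
\cK_k=\begin{cases}\ker[\ind:K^1(S^*X)\to\Z],&k\text{ even},\\ K^0(S^*X),&k\text{ odd}.\end{cases}
\]
His proof rests on the surjectivity of the boundary homomorphism of the symbol fibration, which he identifies with a family index. Bott periodicity also governs the related computations for cusp operators \cite{MR} and, recently, for end-periodic smoothing operators \cite{Ta}.

Much less is known when $E$ is fixed. Atiyah and Singer \cite[\S2]{AS3} showed that elliptic systems of small size have index zero, so surjectivity cannot be expected. Larrain-Hubach, Rosenberg, Scott and Torres-Ardila \cite{LRST} showed that the de Rham cohomology of $BG^0(X;E)$ surjects onto that of $BU(r)$. We know of no general computation of the homotopy groups outside the stable range.

This article treats every $X$, every $E$ and every degree. Let $\Gamma_k$ be the $k$th homotopy group of the gauge group of $E$ over $S^*X$, and let $d_j\Z$ be the image of the family index $\Gamma_{2j}\to\Z$. The main task is to find $d_j$ (Theorem~\ref{th.d}). It equals $1$ for $j\le r-n$ and $0$ for $j>r-n/2$. In between it depends on the geometry. If $L$ is the tautological line bundle on the projectivization of $E$ over $S^*X$, then
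\[
d_j=0\iff \ch(L)\Td(TX\otimes\C)\text{ vanishes in degree }2(n+j-1).
\]
The whole intermediate range turns out to be metastable, so a bordism invariant gives the exact value of $d_j$. Chern classes give it at all primes greater than $n/2$. They give it at every prime once $r\ge r_0(X)$, and one can take $r_0(X)=4n$ if $S^*X$ has torsion-free homology.

We deduce the groups $\pi_kG^0(X;E)$, with their ranks and with the extension problem solved (Theorem~\ref{th.main}). For $r\ge n$ they agree with Rochon's groups up to degree $2(r-n)$, and stabilization is never bijective in both of the next two degrees. For $r\ge r_0(X)$ we determine, in all degrees, the part of $\cK_k$ that comes from $G^0(X;E)$, and show that it splits off (Theorem~\ref{th.comp}). Rochon's second theorem, on the compact perturbations of the identity, fails in every finite rank (Theorem~\ref{th.ret}).

The answer has two limitations. First, homotopy groups of section spaces, such as $\Gamma_k$, enter as data. This is unavoidable, since the groups to be computed contain homotopy groups of spheres (Remark~\ref{rem.sph}). Second, at primes $p\le n/2$ in small rank we have a bordism criterion for $d_j$, but no closed formula. The formula in Chern classes is false there (Proposition~\ref{pr.rokhlin}).

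The paper proceeds as follows. In \S\ref{s.stab} and \S\ref{s.image} we study which $K$-theory classes come from symbols of rank $r$. We set up the symbol fibration in \S\ref{s.fib}, determine its boundary homomorphism in \S\ref{s.bd}, and compute the homotopy groups in \S\ref{s.hom}. Suspended operators are treated in \S\ref{s.sus}, and the index of a single operator in \S\ref{s.ind}.

\section{Stabilization}\label{s.stab}

In this section and the next, $Y$ is any closed oriented manifold of dimension $m\ge1$, and $E\to Y$ has rank $r$. Let $\cS(E)$ be the group of automorphisms of $E$. We pass freely between smooth and continuous sections, which give weakly equivalent spaces. Put $E_N=E\oplus\underline\C^N$, and let $\cS_\infty$ be the telescope of the groups $\cS(E_N)$. Brackets denote pointed homotopy classes, and $B$ is always a finite pointed complex. Clutching gives
\begin{equation}\label{clutch}
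\Gamma_k:=\pi_k\cS(E)\cong\pi_{k+1}(\Map(Y,BU(r)),E),\qquad [B,\cS_\infty]\cong\tK^{-1}(B\wedge Y_+).
\end{equation}
The map $BU(r)\to BU$ induces the stabilization $\kappa:\Gamma_k\to K^{-k-1}(Y)$.

We use the following facts \cite[Chapter II]{HMR}. If $V$ is simply connected with finitely generated homotopy groups, then each component of $\Map(Y,V)$ is nilpotent with finitely generated homotopy groups. Localizing $V$, rationally or at a prime, localizes that component.

View $\alpha\in K^{-k-1}(Y)$ as a class on $S^{k+1}\times Y$ that vanishes on $*\times Y$, and let $u$ generate $H^{k+1}(S^{k+1};\Z)$. Define classes of degree $2i-k-1$ on $Y$ by
\[
c_i(E+\alpha)=c_i(E)+u\,c_i^E(\alpha),\qquad \ch(\alpha)=u\sum_{i\ge1}\ch_i(\alpha).
\]
Since $u^2=0$, the integral classes $c_i^E$ are additive in $\alpha$, and rationally
\begin{equation}\label{newton}
\sum_{i\ge1} c_i^E(\alpha)=c(E)\sum_{i\ge1}(-1)^{i-1}(i-1)!\,\ch_i(\alpha).
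\end{equation}
Consider the subgroups $A_k\subset A_k^\Z\subset A_k^\Q$ of $K^{-k-1}(Y)$ given by
\begin{gather*}
A_k=\kappa(\Gamma_k),\qquad A_k^\Z=\{\alpha : c_i^E(\alpha)=0\text{ for all }i>r\},\\
A_k^\Q=\{\alpha : c_i^E(\alpha)\text{ is torsion for all }i>r\}.
\end{gather*}
By \eqref{newton}, the last one is cut out by explicit linear equations on the Chern character.

\begin{lemma}\label{le.rat}
The homomorphism $(c_1^E,\dots,c_r^E)\circ\kappa:\Gamma_k\to\bigoplus_{i=1}^rH^{2i-k-1}(Y;\Q)$ has finite kernel, and its image is a full lattice. The index $[A_k^\Q:A_k]$ is finite. For $k\ge2r$, $A_k^\Q$ is the torsion subgroup of $K^{-k-1}(Y)$.
\end{lemma}
\begin{proof}
The Chern classes identify the rationalization of $BU(r)$ with the product $\prod_{i\le r}K(\Q,2i)$. This gives the first assertion. By \eqref{newton}, the classes $c_i^E$ together identify $K^{-k-1}(Y)\otimes\Q$ with $\bigoplus_{i\ge1}H^{2i-k-1}(Y;\Q)$. Both $A_k$ and $A_k^\Q$ span the sum of the terms with $i\le r$, which is zero if $k\ge 2r$.
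\end{proof}

Let $\cW_N$ be the space of injective bundle maps $\underline\C^N\to E_N$, based at the inclusion. Let $\cW$ be the telescope of these spaces, and put $\omega_k=\pi_k\cW$. Restriction to $\underline\C^N$ is a Serre fibration $\cS(E_N)\to\cW_N$. Its fibre $\cS'$ consists of block triangular automorphisms and deformation retracts onto $\cS(E)$. We obtain an exact sequence of pointed sets
\begin{equation}\label{obs}
[B,\cS(E)]\longrightarrow[B,\cS_\infty]\overset{o}{\longrightarrow}[B,\cW].
\end{equation}
In particular $A_k$ is the kernel of $o:K^{-k-1}(Y)\to\omega_k$, which is a homomorphism for $k\ge1$.

Let $\T$ be the Thom spectrum of $E\otimes\mathcal O(1)-TY$ over $Y\times\C\PP^\infty$, shifted so that its bottom cells have dimension zero. Thus $\pi_\nu\T$ is the bordism group of closed $\nu$-manifolds $Z\to Y\times\C\PP^\infty$ with a stable isomorphism $TZ\oplus(E\otimes\mathcal O(1))\cong TY$. The next lemma is a form of the known metastable classification of bundle monomorphisms; see \cite{Ko}, and \cite{Hu} for a recent untwisted version.

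\begin{lemma}\label{le.meta}
Put $\nu=k+m-2r-1$.
\begin{enumerate}
\item[(a)] If $\nu<0$, then $\omega_k=0$. If $\nu=0$, then $\omega_k\cong H^m(Y;\Z)$ and $o=\pm c_{r+1}^E$.
\item[(b)] If $\dim B+m\le4r$, there is a natural bijection $[B,\cW]\cong[\Sigma^\infty B,\Sigma^{2r+1-m}\T]$. In particular $\omega_k\cong\pi_\nu\T$ if $k+m\le4r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to weak equivalence, $\cW$ is the space of sections of a bundle with fibres $U(E_y\oplus\C^\infty)/U(E_y)\cong U/U(r)$. This fibre is $2r$-connected with $\pi_{2r+1}=\Z$, and $c_{r+1}$ is the primary obstruction to reducing a stable bundle to rank $r$. This proves (a).

Let $F_y$ be the Thom space of $\R\oplus(E_y\otimes\mathcal O(1))$ over $\C\PP^\infty$. Complex reflections embed $F_y$ in the fibre, equivariantly for $U(E_y)$, and the remaining cells have dimension at least $4r+4$ \cite{Ja}. The map $F_y\to\Omega^\infty\Sigma^\infty F_y$ is $(4r+1)$-connected by Freudenthal's theorem. Both maps therefore induce bijections on homotopy classes of sections over $B\times Y$ relative to $*\times Y$. By Poincar\'e--Atiyah duality \cite[Part II]{CJ}, the spectrum of sections of $y\mapsto\Sigma^\infty F_y$ is the Thom spectrum of $\R\oplus(E\otimes\mathcal O(1))-TY$, which is $\Sigma^{2r+1-m}\T$.
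\end{proof}

\section{The image of stabilization}\label{s.image}

We now show that Chern classes are often the only obstruction to lying in $A_k$. We begin with large primes, in any rank.

\begin{proposition}\label{pr.large}
A prime $p$ with $2p\ge k+m-2r+3$ does not divide $[A_k^\Z:A_k]$.
\end{proposition}
\begin{proof}
Let $V$ be the homotopy fibre of $(c_i)_{i>r}:BU\to\prod_{i>r}K(\Z,2i)$, and lift $BU(r)\to BU$ to $V$. The image of $\pi_{k+1}(\Map(Y,V),E)$ in $K^{-k-1}(Y)$ is $A_k^\Z$. On fibres over $BU$ the lift is a map
\[
U/U(r)\longrightarrow\prod_{i>r}K(\Z,2i-1)
\]
which pulls the fundamental classes back to the exterior generators of the cohomology of $U/U(r)$. In mod $p$ cohomology it is thus surjective. It is bijective up to degree $2r+2p-2$, since the first Steenrod operation on a fundamental class lies in degree $2r+2p-1$.

Hence $BU(r)_{(p)}\to V_{(p)}$ is $(2r+2p-2)$-connected. As $2r+2p-2\ge k+1+m$, it induces a surjection on $\pi_{k+1}\Map(Y,-)$. Therefore $A_k$ and $A_k^\Z$ have the same localization at $p$.
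\end{proof}

At small primes the groups $\pi_\nu\T$ involve the stable stems, which we cannot compute. Instead we show that $o$ avoids their torsion. The device of placing an obstruction above a vanishing line of the Adams spectral sequence is familiar from Stolz's work \cite{St}.

\begin{proposition}\label{pr.filt}
Suppose that $r\ge2m+2$ and that $H_*(Y;\Z)$ has no $p$-torsion. Then $p$ does not divide $[A_k^\Q:A_k]$, for any $k$.
\end{proposition}
\begin{proof}
The Atiyah--Hirzebruch spectral sequence shows that $K^*(Y)$ has no $p$-torsion, so Lemma~\ref{le.rat} settles the case $k\ge2r$. By Lemma~\ref{le.meta}(a), we may then assume that $\nu=k+m-2r-1$ satisfies $0\le\nu\le m-2$. It follows that
\begin{equation}\label{kbig}
k\ge3m+5+\nu\ge4\nu+11,\qquad k+1+m\le4r.
\end{equation}
The map $o$ embeds $A_k^\Q/A_k$ in $\pi_\nu\T$, so it suffices to show that no $o(\alpha)$ has order $p$.

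Since $H_*\T\cong H_*(Y\times\C\PP^\infty)$ has no $p$-torsion, an element of order $p$ in $\pi_\nu\T$ has zero Hurewicz image. Put $w=2p-2$. If $w>\nu+1$, the stems $\pi_1^s,\dots,\pi_\nu^s$ have no $p$-torsion. The Hurewicz map is then injective at $p$, and we are done. Otherwise let $f$ be the least integer with $wf\ge\nu+5$. As $w$ is even and at most $\nu+1$, we have $wf\le2\nu+4$.

\emph{An element of order $p$ in $\pi_\nu\T$ has mod $p$ Adams filtration less than $f$.}
We use the vanishing theorem of Adams and Liulevicius \cite{Ad2,Li}: if a module $M$ over the Steenrod algebra vanishes below degree $e$ and is free over the exterior algebra on the Bockstein, then $\Ext^{a,b}(M,\F_p)=0$ for $b-a<e+wa-3$. Let $C$ be the cofibre of the unit $S\to H\Z$. In mod $p$ cohomology there is an exact sequence
\[
0\to H^*(C\wedge\T)\to H^*(H\Z\wedge\T)\to H^*\T\to0.
\]
The module $H^*C$ begins in degree $w$ and has no Bockstein homology. The vanishing theorem thus applies to $H^*(C\wedge\T)$ with $e=w$, and gives $\Ext^{a-1,\nu+a}(H^*(C\wedge\T),\F_p)=0$ for $a\ge f$. So $\T\to H\Z\wedge\T$ is injective on the Adams terms $E_2^{a,\nu+a}$ for $a\ge f$. At $p$, the target is a wedge of suspensions of $H\Z$, and its spectral sequence collapses. Hence an element of $\pi_\nu\T$ of exact filtration $a\ge f$ has nonzero Hurewicz image. An element of order $p$ has finite filtration, by convergence, so its filtration is less than $f$.

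\emph{Every $o(\alpha)$ has filtration at least $f$.}
Put $c=k-wf$, so that $2c\ge k+3$ by \eqref{kbig}. Let $ku$ be connective complex $K$-theory, and let $B$ be a finite $(k+1)$-skeleton of $\Omega^\infty\Sigma^cku$. The evaluation $\Sigma^\infty\Omega^\infty\Sigma^cku\to\Sigma^cku$ is $2c$-connected, so its restriction $\xi:\Sigma^\infty B\to\Sigma^cku$ is $(k+1)$-connected. The canonical Adams tower is obtained by smashing with powers of the fibre of $S\to H\F_p$, which is connective. Therefore $\xi$ induces an isomorphism of filtered groups on $\pi_k$.

Let $g:S^k\to B$ generate $\pi_kB\cong\pi_{wf}ku$. The $(p-1)$th power of the Bott element has zero mod $p$ Hurewicz image, so its $f$th power has filtration at least $f$. The same then holds for the stable class of $g$.

Now $\xi$ defines a class in $\tK^c(B)$ that pulls back to a generator of $\tK^c(S^k)$. Taking products with classes on $Y$ shows that $g^*:[B,\cS_\infty]\to\pi_k\cS_\infty$ is onto. Thus $\alpha$ factors through $g$. By Lemma~\ref{le.meta}(b) and \eqref{kbig}, the stable map $o(\alpha)$ factors through $\Sigma^\infty g$, and so has filtration at least $f$.
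\end{proof}

To allow torsion we use the Moore spaces $M_q^a=S^{a-1}\cup_qe^a$, for $a\ge2$.

\begin{lemma}\label{le.adams}
Let $q$ be a prime power. If $r$ is large enough in terms of $q$ and $m$, then $[M_q^a,\cS(E)]\to[M_q^a,\cS_\infty]$ is onto for every $a\ge2$.
\end{lemma}
\begin{proof}
By \cite[\S12]{Ad1} and \cite{CK}, there are integers $a_0\ge2$ and $b>0$, and maps $M_q^{a+b}\to M_q^a$ for all $a\ge a_0$, that induce isomorphisms in complex $K$-theory. They remain $K$-equivalences after smashing with $Y_+$, so by \eqref{clutch} they induce bijections on $[-,\cS_\infty]$.

Suppose that $2r-m\ge a_0+b$. For $a\le2r-m$ the assertion follows from \eqref{obs}, because $\cW$ is $(2r-m)$-connected. For larger $a$, every map $M_q^a\to\cS_\infty$ factors up to homotopy through $M_q^{a-b}$, and we conclude by induction on $a$.
\end{proof}

\begin{proposition}\label{pr.rank}
There is an integer $r_0>m$, depending only on $Y$, with the following properties. If $r\ge r_0$, then $A_k=A_k^\Q$ for every $k$, and the conclusion of Lemma~\ref{le.adams} holds for every prime power that is the order of an element of $K^*(Y)$. If $H_*(Y;\Z)$ is torsion-free, one can take $r_0=2m+2$.
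\end{proposition}
\begin{proof}
The last assertion follows from Proposition~\ref{pr.filt}. In general, let $R$ be the product of the orders of $\pi_1^s,\dots,\pi_m^s$ and of the torsion subgroups of $H_*(Y;\Z)$ and $K^*(Y)$. The Atiyah--Hirzebruch spectral sequence shows that $R$ kills the torsion of $\pi_\nu\T$ for $\nu\le m$, whatever $E$ is. Choose $r_0>m$ so that Lemma~\ref{le.adams} applies to all prime powers $q$ dividing $R$.

If $k\ge2r$, then $A_k^\Q$ is generated by elements of such orders $q$. Each of them extends over $M_q^{k+1}$, and hence lies in $A_k$.

Let $k<2r$ and $\alpha\in A_k^\Q$. We may assume that $\nu=k+m-2r-1\ge0$. Then $k\ge2$, $\nu\le m$ and $\omega_k\cong\pi_\nu\T$. By Lemma~\ref{le.adams} and \eqref{obs}, the composite of $o(\alpha)$ with the pinch map $M_q^k\to S^k$ is null. The Puppe sequence gives $o(\alpha)\in q\,\omega_k$. This holds for each prime power $q$ dividing $R$, so $o(\alpha)=Rz$ for some $z\in\omega_k$. By Lemma~\ref{le.rat}, $o(\alpha)$ is torsion. Hence $z$ is torsion, and $o(\alpha)=Rz=0$.
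\end{proof}

\section{The associated Serre fibration}\label{s.fib}

From now on $\pi:Y=S^*X\to X$ is the cosphere bundle, $m=2n-1$, and $E$ also denotes $\pi^*E$. We write $r_0(X)$ for the integer of Proposition~\ref{pr.rank}, and $\Td$ for the pull-back of $\Td(TX\otimes\C)$. Put $G=G^0(X;E)$. Let $G^{-1}$ be the kernel of the principal symbol $\sigma:G\to\cS(E)$, and let $\Ell\subset\Psi^0(X;E)$ be the set of elliptic operators. All these spaces carry the usual Fr\'echet topology. Lemma~\ref{le.fib} and Proposition~\ref{pr.seq} are the part of \cite[\S\S2--3]{Ro} that needs no stabilization.

\begin{lemma}\label{le.fib}
The map $\sigma:\Ell\to\cS(E)$ is a trivial bundle with contractible fibre. Its restriction to $G$ is a locally trivial bundle, with fibre $G^{-1}$, over the components of index zero. The group $G^{-1}$ is weakly equivalent to $GL_\infty(\C)$.
\end{lemma}
\begin{proof}
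A continuous linear quantization identifies $\Ell$ with $\cS(E)\times\Psi^{-1}(X;E)$. An elliptic operator that is invertible on $L^2$ lies in $G$. So $G$ is open in $\Ell$, and the quantization provides local sections. An elliptic operator of index zero becomes invertible after adding a smoothing operator of finite rank.

Finally, let $\Pi_i$ be finite rank spectral projections of a Laplacian on $E$, increasing to $\Id$. For $\Id+Q$ in a compact subset of $G^{-1}$, the operators $\Pi_iQ\Pi_i$ converge to $Q$ uniformly in norm. For large $i$, linear interpolation thus deforms the subset within $G^{-1}$ into $GL(\operatorname{im}\Pi_i)$, and fixes the points already there.
\end{proof}

By the Atiyah--Singer theorem \cite{AS4}, the index of a pointed family $B\to\Ell$ is the image of its symbol class under the topological index
\[
\ind:\tK^{-1}(B\wedge Y_+)\to\tK(B),
\]
which is natural in $B$ and compatible with products by classes on $B$. For $B=S^{2j}$ the target is $\Z$, and
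\begin{equation}\label{AS}
\ind(\alpha)=\pm\int_Y\sum_i\ch_i(\alpha)\Td,
\end{equation}
with a sign independent of $\alpha$. This homomorphism is onto, since a generator supported in a ball of $Y$ has index $\pm1$. For $j\ge0$, define nonnegative integers by
\[
\ind(A_{2j})=d_j\Z,\qquad\ind(A_{2j}^\Z)=d_j^\Z\,\Z,\qquad\ind(A_{2j}^\Q)=d_j^\Q\,\Z.
\]

\begin{proposition}\label{pr.seq}
The group $\pi_0G$ is the kernel of $\ind\circ\kappa:\Gamma_0\to\Z$. For $j\ge1$ there is an exact sequence
\[
0\to\pi_{2j}G\to\Gamma_{2j}\xrightarrow{\ind\circ\kappa}\Z\to\pi_{2j-1}G\to\Gamma_{2j-1}\to0.
\]
The image $\gamma_j\in\pi_{2j-1}G$ of $1$ comes from a generator of $\pi_{2j-1}G^{-1}$, and it generates a subgroup isomorphic to $\Z/d_j\Z$.
\end{proposition}
\begin{proof}
By Lemma~\ref{le.fib} and homotopy lifting, for $k\ge1$ we have
\[
\pi_k(\Ell,G)\cong\pi_k(\Id+\Psi^{-1}(X;E),G^{-1})\cong\pi_{k-1}GL_\infty(\C).
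\]
A Fredholm family on the disc $D^k$ that is invertible on the boundary has an index in $K(D^k,S^{k-1})$. For families of matrices this is the clutching construction. Hence the relative index $\pi_k(\Ell,G)\to K(D^k,S^{k-1})$ is bijective. The assertions now follow from the homotopy sequence of the pair $(\Ell,G)$ and Bott periodicity.
\end{proof}

The next lemma will solve the extension problem in odd degrees. We identify $\tK(M_q^{2j})$ with $\Z/q\Z$ by means of the pinch map to $S^{2j}$.

\begin{lemma}\label{le.ext}
Let $j\ge1$, let $h:M_q^{2j}\to\cS(E)$ be a pointed map, and let $e\in\Z$ represent its topological index. Then the restriction of $h$ to $S^{2j-1}$ has a lift $x\in\pi_{2j-1}G$ with $qx=e\gamma_j$.
\end{lemma}
\begin{proof}
Lift $h$ to $\Ell$. Since $\pi_{2j-1}(\Ell,G)$ is trivial, we can deform the lift so that it maps $S^{2j-1}$ into $G$. This defines $x$. The top cell gives an element of $\pi_{2j}(\Ell,G)$ with boundary $qx$. Its relative index $e'\in\Z$ reduces modulo $q$ to the index of $h$. Thus $qx=e'\gamma_j$ with $e'\equiv e\pmod q$, and adding a multiple of $\gamma_j$ to $x$ changes $e'$ to $e$.
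\end{proof}

\section{Characterization of the boundary homomorphism}\label{s.bd}

Let $\varpi:\PP\to Y$ be the bundle of lines in $E$, with tautological line bundle $L$, and put $z=c_1(L^*)$. The manifold $\PP$ is closed and oriented, of dimension $2n+2r-3$. Let
\[
\tau_j\in H^{2(n+j-1)}(\PP;\Q)
\]
be the component of $\ch(L)\Td$ in that degree. For $a\in\Gamma_k$ put
\[
\theta(a)=\sum_{i=1}^rc_i^E(\kappa a)\,z^{r-i}\in H^{2r-k-1}(\PP;\Q).
\]

\begin{proposition}\label{pr.theta}
The homomorphism $\theta$ has finite kernel, and its image is a full lattice. For $a\in\Gamma_{2j}$,
\[
\ind(\kappa a)=\pm\int_\PP\theta(a)\,\tau_j.
\]
\end{proposition}
\begin{proof}
The first assertion is Lemma~\ref{le.rat} combined with the Leray--Hirsch theorem. For the second, recall that $\sum_{b\ge0}\varpi_*z^b=c(E)^{-1}$, and that $c_i^E(\kappa a)=0$ for $i>r$. Multiplying \eqref{newton} by $c(E)^{-1}$ and comparing degrees gives
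\[
(-1)^{i-1}(i-1)!\,\ch_i(\kappa a)=\varpi_*\big(\theta(a)z^{i-1}\big),\qquad i\ge1.
\]
Hence $\sum_i\ch_i(\kappa a)=\varpi_*(\theta(a)e^{-z})$. Since $e^{-z}=\ch(L)$, the formula follows from \eqref{AS}.
\end{proof}

The following theorem takes the place of Rochon's surjectivity lemma.

\begin{theorem}\label{th.d}
Let $j\ge0$ and put $s=j+n-r$.
\begin{enumerate}
\item[(a)] If $s\le0$, then $d_j=1$.
\item[(b)] One has $d_j=0$ if and only if $\tau_j=0$. This is the case whenever $s>n/2$.
\item[(c)] If $1\le s\le n/2$, then $d_j\Z$ is the set of indices of the classes $\alpha\in K^{-2j-1}(Y)$ whose bordism invariant $o(\alpha)\in\pi_{2s-2}\T$ vanishes. Moreover $d_j=\lambda\,d_j^\Z$, where $\lambda$ is a positive integer with no prime factor greater than $s$.
\item[(d)] One has $d_j=d_j^\Z$ if $n\le3$, and also if $r\ge4n$ and $H_*(Y;\Z)$ has no $p$-torsion for $p\le n/2$. One has $d_j=d_j^\Q$ if $r\ge r_0(X)$.
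\end{enumerate}
\end{theorem}
\begin{proof}
For $k=2j$, the integer $\nu$ of Lemma~\ref{le.meta} is $2s-2$. If $s\le0$, then $A_{2j}=K^{-2j-1}(Y)$, which gives (a).

The equivalence in (b) follows from Proposition~\ref{pr.theta} and Poincar\'e duality on $\PP$. The class $\tau_j$ is pulled back from the projectivization of $E$ over $X$, which has dimension $n+2r-2$. Its degree $2r+2s-2$ exceeds this when $s>n/2$.

If $1\le s\le n/2$, then $r=j+n-s\ge s$, so $k+m=2r+2s-1<4r$. Thus Lemma~\ref{le.meta}(b) applies, and gives the first assertion of (c). We have $d_j=\lambda d_j^\Z$ for a divisor $\lambda$ of $[A_{2j}^\Z:A_{2j}]$. The hypothesis of Proposition~\ref{pr.large} reads $p\ge s+1$, which completes (c).

Outside the range of (c), the three integers $d_j$, $d_j^\Z$, $d_j^\Q$ are all $1$ or all $0$, by Lemma~\ref{le.rat}. Inside it, $n\le3$ forces $s=1$ and $\lambda=1$. The rest of (d) follows from (c) and Propositions~\ref{pr.filt} and~\ref{pr.rank}, since $2m+2=4n$.
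\end{proof}

Suppose that $E$ is trivial, so that $\PP=Y\times\C\PP^{r-1}$. Let $\Td_i\in H^{2i}(Y;\Q)$ be the components of $\Td$, and let $t(X)$ be the largest $i$ with $\Td_i\ne0$. The K\"unneth components of $\tau_j$ are nonzero multiples of the classes $\Td_i\,z^{n+j-1-i}$. Hence
\begin{equation}\label{trivial}
d_j\ne0\iff j\le r-n+t(X).
\end{equation}

Every nonnegative integer occurs as a value of $d_j$. Take $X=T^2$ and $j=r-1$. The pair $(\ch_r,\ch_{r+1})$ identifies $K^{-2j-1}(T^3)$ with $H^1(T^3;\Z)\oplus H^3(T^3;\Z)$, and the index is $\pm\int\ch_{r+1}$. By \eqref{newton}, $A_{2j}^\Z$ is defined by $r\ch_{r+1}=c_1(E)\ch_r$. Therefore
\[
d_{r-1}=\frac{|\deg E|}{\gcd(r,\deg E)}.
\]

\section{The homotopy groups of $G^0(X;E)$}\label{s.hom}

Fix $j\ge1$ and write $\Gamma_{2j-1}=\Z^\rho\oplus\bigoplus_{i=1}^v\Z/q_i\Z$, with $q_i\ge2$. Extend the generator of $\Z/q_i\Z$ to a map $M_{q_i}^{2j}\to\cS(E)$, and let $e_i\in\Z$ represent the topological index of that map. Like $d_j$, these integers are defined without reference to operators.

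\begin{theorem}\label{th.main}
Let $X$ be a closed connected manifold of positive dimension, and let $E\to X$ be a complex bundle of any rank $r\ge1$. Then
\begin{align*}
\pi_{2j}G^0(X;E)&\cong\Big\{a\in\Gamma_{2j}:\int_\PP\theta(a)\tau_j=0\Big\},&& j\ge0,\\
\pi_{2j-1}G^0(X;E)&\cong\Z^\rho\oplus\frac{\Z\gamma\oplus\Z x_1\oplus\dots\oplus\Z x_v}{\langle d_j\gamma,\ q_1x_1-e_1\gamma,\ \dots,\ q_vx_v-e_v\gamma\rangle},&& j\ge1,
\end{align*}
where $d_j$ is given by Theorem~\ref{th.d}. These groups are finitely generated, of ranks
\[
b_{2r-2j-1}(\PP)-\varepsilon_j\qquad\text{and}\qquad b_{2r-2j}(\PP)+1-\varepsilon_j
\]
respectively. Here $b_i$ is the $i$th Betti number, $\varepsilon_j=1$ if $\tau_j\ne0$, and $\varepsilon_j=0$ otherwise. For the nilpotent group $\pi_0$, rank means Hirsch length.
\end{theorem}
\begin{proof}
The first formula follows from Propositions~\ref{pr.seq} and~\ref{pr.theta}. For the second, map the right side to $\pi_{2j-1}G$ by sending $\gamma$ to $\gamma_j$, each $x_i$ to the lift given by Lemma~\ref{le.ext}, and a basis of $\Z^\rho$ to arbitrary lifts. The relations are respected. The subgroup generated by $\gamma$ maps isomorphically onto $\Z\gamma_j\cong\Z/d_j\Z$, and the induced map of quotients is the identity of $\Gamma_{2j-1}$. So the map is an isomorphism. The ranks follow from Proposition~\ref{pr.theta} and Theorem~\ref{th.d}(b).
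\end{proof}

In particular, for $k\ge2r$ the group $\pi_kG$ is finite if $k$ is even and has rank one if $k$ is odd, whatever $X$ is. We next compare these groups with the stable ones. The inclusion $G\subset G^0(X)$ induces $\st=\kappa\circ\sigma_*:\pi_kG\to\cK_k$.

\begin{theorem}\label{th.comp}
For every $k\ge0$ there is an exact sequence
\begin{equation}\label{comp}
\cK_{k+1}\overset{o}{\longrightarrow}\omega_{k+1}\longrightarrow\pi_kG^0(X;E)\overset{\st}{\longrightarrow}\cK_k\overset{o}{\longrightarrow}\omega_k.
\end{equation}
For $k+m<4r$, the terms $\omega_k$ and $\omega_{k+1}$ are the bordism groups of Lemma~\ref{le.meta}.
\begin{enumerate}
\item[(a)] Suppose that $k_0=2(r-n)$ is nonnegative. Then $\st$ is bijective for $k\le k_0$. For $k=k_0+1$ it is onto, with kernel $H^m(Y;\Z)/c_{r+1}^E(\cK_{k_0+2})$. It is never bijective in both degrees $k_0+1$ and $k_0+2$.
\item[(b)] If $r\ge r_0(X)$, then in every degree the image of $\st$ is $\cK_k\cap A_k^\Q$, and
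\[
\pi_kG^0(X;E)\cong(\cK_k\cap A_k^\Q)\oplus\omega_{k+1}/o(\cK_{k+1}).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The composite $G^0(X;E_N)\to\cS(E_N)\to\cW_N$ is a Serre fibration with fibre $\sigma^{-1}(\cS')$. The inclusion of $G$ in this fibre covers the equivalence $\cS(E)\to\cS'$, which preserves the index. By Lemma~\ref{le.fib} it is a weak equivalence on the kernels of $\sigma$, and so it is a weak equivalence. By Proposition~\ref{pr.seq} and Theorem~\ref{th.d}(a), the groups $\pi_kG^0(X;E_N)$ have direct limit $\cK_k$, which is Rochon's theorem. The limit of the homotopy sequences is \eqref{comp}.

By Lemma~\ref{le.meta}(a), $\omega_k=0$ for $k\le k_0+1$, while $\omega_{k_0+2}\cong H^m(Y;\Z)\ne0$ with $o=\pm c_{r+1}^E$. This proves (a).

In (b), the image is given by Proposition~\ref{pr.rank}, and the case $k=0$ is covered by (a). Let $k\ge1$. The image is a finite direct sum of cyclic groups of infinite or prime power order. To split the sequence, it therefore suffices to lift an element $\alpha\in\cK_k$ of prime power order $q$ to an element of $\pi_kG$ killed by $q$.

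Extend $\alpha$ to a class in $[M_q^{k+1},\cS_\infty]$. If $k$ is odd, we can make the index of this extension zero by adding a class pulled back from $S^{k+1}$, because \eqref{AS} is onto. By Proposition~\ref{pr.rank}, the extension comes from a map $h:M_q^{k+1}\to\cS(E)$. For $k$ odd, Lemma~\ref{le.ext} with $e=0$ gives the required lift. For $k$ even, the restriction of $h$ to $S^k$ is killed by $q$. It thus has index zero and lies in $\pi_kG$.
\end{proof}

For a line bundle over a manifold of dimension at least two, $\Gamma_1=\Z$, $\Gamma_k=0$ for $k\ge2$, and $d_j=0$ for $j\ge1$. So $\pi_1G\cong\Z^2$, and $\pi_kG\cong\pi_kU$ for $k\ge2$.

The unstable groups can also distinguish homotopy equivalent manifolds that have the same stable groups. Let $X'$ be the $S^5$-bundle over $S^4$ with clutching class $24\in\pi_3SO(6)\cong\Z$. It is fibre homotopy trivial, because $\pi_8S^5\cong\Z/24$, so $X'$ is homotopy equivalent to $X=S^4\times S^5$. The two cosphere bundles have torsion-free homology and equal Betti numbers, hence isomorphic groups $\cK_k$. But $t(X)=0$, whereas $t(X')=2$ because $p_1(X')\ne0$. By \eqref{trivial} and Theorem~\ref{th.main}, the groups $\pi_{2r-14}G^0(X;\underline\C^r)$ and $\pi_{2r-14}G^0(X';\underline\C^r)$ have different ranks for every $r\ge8$.

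\begin{remark}\label{rem.sph}
For all but finitely many primes $p$, the group $(\pi_kG)_{(p)}$ contains $\bigoplus_{i=1}^r(\pi_kS^{2i-1})_{(p)}$ as a direct summand for every $k\ge1$. Indeed, evaluating the symbol at a point gives a map $G\to GL_r(\C)$. By Lemma~\ref{le.rat} and Proposition~\ref{pr.seq}, it is rationally onto on $\pi_{2i-1}$ for $i\le r$. Multiplying suitable maps $S^{2i-1}\to G$ gives a composite $\prod_{i\le r}S^{2i-1}\to G\to GL_r(\C)$ that is a rational equivalence. Both ends have the homotopy type of finite simple complexes, so it is a $p$-local equivalence for almost all $p$.
\end{remark}

Rochon \cite[Th\'eor\`eme 2]{Ro} also showed that after stabilization $G^{-1}$ is \emph{weakly retractile}: every map from a finite complex to it is null-homotopic in $G^0(X)$. To see what remains of this, fix a closed ball $D\subset Y$, and let $G_D\subset G$ consist of the operators whose symbol is the identity outside $D$. This is an analogue of Melrose's contractible group on the circle, described in \cite[\S4]{Ro}.

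\begin{theorem}\label{th.ret}
For all $k\ge0$ one has $\pi_kG_D\cong\pi_{k+2n}(U/U(r))$. Every map to $G^{-1}$ from a complex of dimension at most $2(r-n)$ is null-homotopic in $G$. On the other hand, $\pi_{2j-1}G^{-1}\to\pi_{2j-1}G$ is injective if and only if $\tau_j=0$, so $G^{-1}$ is never weakly retractile in $G$.
\end{theorem}
\begin{proof}
The arguments of \S\ref{s.fib} and the proof of \eqref{comp} apply unchanged to sections that agree with the base point outside $D$. The group $K^{-k-1}(Y)$ is then replaced by $K^{-k-1}(D,\partial D)$, on which the index is an isomorphism onto $\tK(S^k)$. So $\cK_k$ is replaced by $0$, and $\omega_{k+1}$ by $\pi_{k+1+m}(U/U(r))$. This gives the first assertion.

The second follows because $G^{-1}\subset G_D$ and $G_D$ is $2(r-n)$-connected. The third follows from Proposition~\ref{pr.seq} and Theorem~\ref{th.d}(b).
\end{proof}

For a torus the answer can now be written out in full. If $n\ge2$ and $k\ge1$, then
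\begin{equation}\label{torus}
\pi_kG^0(T^n;\underline\C^r)\cong\pi_{k+2n}(U/U(r))\oplus\bigoplus_{i=0}^{2n-2}H^i\big(T^n\times S^{n-1};\pi_{k+i}U(r)\big).
\end{equation}
To see this, note that $Y$ is a product of $n+1$ spheres. After one suspension, $Y_+$ splits into the smash products $S^I$ of the subsets $I$ of factors. Hence $\Gamma_k=\bigoplus_I[S^k\wedge S^I,U(r)]$. For a proper subset $I$, the generator of $\tK^*(S^I)$ has index zero, by parity or by \eqref{AS} with $\Td=1$. By compatibility with products, so does every family pulled back from $S^I$. In Theorem~\ref{th.main} these summands therefore split off unchanged. The remaining summand consists of the symbols supported in $D$, and it contributes $\pi_kG_D$.

\section{The case of suspended operators}\label{s.sus}

Let $l\ge1$, and let $G_l$ be the group of invertible $l$-fold suspended operators of order zero on $E$, in the sense of Melrose \cite{Me}. Their principal symbols are automorphisms of $E$ over
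\[
Y_l=S(T^*X\oplus\R^l),
\]
a closed oriented manifold of dimension $m=2n+l-1$. In this section $\Gamma_k$, $A_k$, $\omega_k$, $\T$, $\PP$, $\tau_j$ and $r_0$ refer to $Y_l$.

We recall the analytic facts from \cite{Me} and \cite[\S5]{Ro}. The symbol map is a fibration over the components on which the index of the indicial family, an element of $K_c(\R^l)$, vanishes. The indicial family identifies the fibre, up to weak equivalence, with $\Omega^lGL_\infty(\C)$. As in Lemma~\ref{le.fib}, neither fact uses stabilization. The boundary homomorphism is the index of the indicial family. It equals the topological index $K^{-k-1}(Y_l)\to\tK(S^{k+l})$, which for $k+l$ even is given by \eqref{AS} on $Y_l$. We write $\cK_k$ for its kernel, the stable group found in \cite[Th\'eor\`eme 3]{Ro}.

\begin{theorem}\label{th.sus}
Let $k\ge0$ and $k+l=2j$, and let $d_{j,l}\ge0$ generate $\ind(A_k)$. Then
\[
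\pi_kG_l\cong\Big\{a\in\Gamma_k:\int_\PP\theta(a)\tau_j=0\Big\}.
\]
For $k\ge1$, the group $\pi_{k-1}G_l$ is an extension of $\Gamma_{k-1}$ by $\Z/d_{j,l}\Z$. For $k\ge2$ it has the presentation of Theorem~\ref{th.main}, formed with the Moore spaces $M_{q_i}^k$.

Theorem~\ref{th.d} holds for $d_{j,l}$, with classes in $K^{-k-1}(Y_l)$ and with $4n+2l$ in place of $4n$. Theorem~\ref{th.comp} holds for $G_l$ in all degrees, with $k_0=2(r-n)-l$.
\end{theorem}
\begin{proof}
By the facts just recalled, the relative index of Proposition~\ref{pr.seq} is now an isomorphism onto $\tK(S^{k+l})$. Hence that proposition and Lemma~\ref{le.ext} hold with the parity of $k$ replaced by that of $k+l$. Sections~\ref{s.stab} and~\ref{s.image} apply to $Y_l$ as they stand.

The remaining proofs depend on the dimension only through the following numbers. For $k+l=2j$ we have $k+m=2j+2n-1$, and the degree complementary to that of $\theta(a)$ in $\PP$ is $2(n+j-1)$. Both are as before. Finally, $2m+2=4n+2l$ and $k_0=2r-m-1=2(r-n)-l$.
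\end{proof}

\section{An application to index theory}\label{s.ind}

We return to $Y=S^*X$. The case $j=0$ of Theorem~\ref{th.d} describes the possible indices of single operators. In the last assertion below, the necessity of the bound goes back to Atiyah and Singer \cite[\S2]{AS3}.

\begin{corollary}
Suppose that there is an elliptic pseudodifferential operator from $E$ to a bundle $F$. The indices of all such operators form a coset of $d_0\Z$. Thus $E$ and $F$ determine the index if and only if $\tau_0=0$. An elliptic $r\times r$ system of nonzero index exists on $X$ if and only if $r\ge n-t(X)$.
\end{corollary}
\begin{proof}
The group $\cS(E)$ acts simply transitively on the isomorphisms $\pi^*E\to\pi^*F$, and the index is additive. Now apply Theorem~\ref{th.d}(b) and \eqref{trivial}.
\end{proof}

Theorem~\ref{th.d} might suggest that $d_j=d_j^\Z$ always holds. This fails in dimension four, the first dimension that the theorem allows.

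\begin{proposition}\label{pr.rokhlin}
Every elliptic $2\times2$ system on a closed oriented $4$-manifold has even index. Nevertheless $d_0^\Z=1$ for $E=\underline\C^2$ over
\[
X=\C\PP^2\,\#\,\C\PP^2\,\#\,(S^1\times S^3)\,\#\,(S^1\times S^3).
\]
\end{proposition}
\begin{proof}
In dimension four, $\Td=1-p_1/12$, where $p_1=p_1(X)$. A symbol $Y\to GL_2(\C)$ is homotopic to the product of a map to $U(1)$ and a map $a:Y\to SU(2)=S^3$. The first factor has index zero by Theorem~\ref{th.d}(b). Let $Z^4$ be a regular fibre of $a$. The Chern character of $a$ is Poincar\'e dual to $\pm Z$, so $\ind(a)=\pm\frac1{12}\int_Z\pi^*p_1$.

The normal bundle of $Z$ is trivial, so $TZ$ is stably isomorphic to $\pi^*(TX\oplus TX)$. Thus $Z$ is spin, with signature $\frac23\int_Z\pi^*p_1$. It follows that $\ind(a)=\pm\operatorname{sign}(Z)/8$. This is even, since Rokhlin's theorem says that $16$ divides $\operatorname{sign}(Z)$.

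Now let $X$ be the stated connected sum, and let $\mu$ be the positive generator of $H^4(X;\Z)$. Then $p_1=6\mu$, and $X$ has spin$^c$ structures with classes $\pm c$, where $c^2=2\mu$. Add their two Thom classes in $K_c(T^*X)$, and subtract the generator supported over a small ball of $X$. Under the cohomological Thom isomorphism, the Chern character of the result is, up to sign,
\[
(e^{c/2}+e^{-c/2})\Big(1+\frac{p_1}{24}\Big)-\mu=2+\frac{c^2}4+\frac{p_1}{12}-\mu=2.
\]
The Euler characteristic of $X$ is zero, so $T^*X$ has a nowhere vanishing section. Hence $K^{-1}(Y)\to K_c(T^*X)$ is onto, and we obtain $\alpha\in K^{-1}(Y)$ with $\pi_*\sum_i\ch_i(\alpha)=2$.

By the Gysin sequence, $\pi_*$ identifies $H^5(Y;\Z)$ and $H^7(Y;\Z)$ with the torsion-free groups $H^2(X;\Z)$ and $H^4(X;\Z)$. So $\ch_3(\alpha)=\ch_4(\alpha)=0$, and \eqref{newton} gives $c_3^E(\alpha)=c_4^E(\alpha)=0$ integrally. The higher classes vanish for dimension reasons. Thus $\alpha\in A_0^\Z$, and $\ind(\alpha)=\pm\int_X2p_1/12=\pm1$.
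\end{proof}

\end{document}
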